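\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\newcommand{\hf}{\hat f}
\newcommand{\htt}{\hat t}
\newcommand{\y}{\mathbf y}
\newcommand{\vt}{\vartheta}

\title{Sharp Asymptotics for Patterns in Rooted Labeled Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the subexponential factor in the number of rooted labeled forests on $[n]$ avoiding a monotone pattern. After division by $n!\,r^{-n}$, where $1/r$ is the exponential growth rate, the count is asymptotic to $1/(r\log n)$ for $123$ and equals $\exp(-\Theta((\log n)^{(k-3)/(k-2)}))$ for $12\cdots k$ with $k\ge4$. This disproves a power law conjectured by Ren. Trees obey a universal law instead: for every nonempty set of patterns beginning with $1$, they number $\Theta((n-1)!\,r^{-n})$. For these sets we deduce the Gaussian and Poisson limit laws that Ren conjectured for the components of a random forest. We also prove that the forest Stanley-Wilf limit of every pattern is computable, is less than $1$, and increases strictly under pattern containment.
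\end{abstract}

\maketitle

\section{Introduction}

A sequence of distinct numbers \emph{contains} a permutation $\pi$, called a pattern, if one of its subsequences is ordered like $\pi$. Otherwise it \emph{avoids} $\pi$. Marcus and Tardos \cite{MT} proved the Stanley-Wilf conjecture: for each $\pi$ there is an explicit constant $B$ such that at most $B^n$ permutations of $[n]$ avoid $\pi$. The next question is the size of the subexponential factor. The model result is Regev's asymptotic formula $c_k(k-1)^{2n}n^{-k(k-2)/2}$ for the pattern $12\cdots k$ \cite{Rg}.

Anders and Archer \cite{AA} carried the subject to rooted labeled forests. A forest avoids a set $S$ of patterns if the labels along every path down from a root do. Let $f_n$ and $t_n$ count the forests and trees on $[n]$ that avoid $S$. Garg and Peng \cite{GP} found recurrences for several sets $S$, including the monotone patterns, and conjectured that the \emph{forest Stanley-Wilf limit} $L_S=\lim f_n^{1/n}/n$ exists. Ren \cite{R} proved this when $S$ is \emph{uncovered}, meaning that no pattern in $S$ begins with $1$ or that none begins with its largest entry. Every single pattern is uncovered. With $r=1/(eL_S)$, Ren's theorem says that $f_n=n!\,r^{-n}e^{o(n)}$. He proposed the following form for the last factor, and reported that the data suggest $b_S=0$ for nonempty $S$.

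\begin{conj}[{\cite[Conjecture 4.4]{R}}]\label{ren}
For each uncovered set $S$ there are constants $a_S,b_S$ with $f_n\sim a_Sn^{b_S}\,n!\,r^{-n}$.
\end{conj}

To our knowledge, this factor had not been determined for any single pattern of length at least three. Our first result is a forest counterpart of Regev's theorem.

\begin{thm}\label{mono}
Let $S=\{12\cdots k\}$ with $k\ge3$. Then $t_n\sim(n-1)!\,r^{-n}$, and
\[
f_n\sim\frac{n!\,r^{-n}}{r\log n}\quad(k=3),\qquad
f_n=n!\,r^{-n}\exp\Big(-\Theta\big((\log n)^{\frac{k-3}{k-2}}\big)\Big)\quad(k\ge4).
\]
\end{thm}

Thus Conjecture \ref{ren} fails for every $k\ge3$. For $k\ge4$ it cannot even be repaired by a power of $\log n$. By the forest-Wilf equivalences of \cite{AA,GP}, the same formulas hold for $132$, $1243$, $12354$, and so on.

The count of trees is far more uniform. Call a nonempty set of patterns of length at least three \emph{anchored} if its patterns all begin with $1$, or all begin with their largest entry. Examples are $\{1324\}$, $\{1342\}$ and the monotone patterns. Anchored sets may be infinite.

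\begin{thm}\label{anch}
Let $S$ be anchored.
\begin{enumerate}
\item[(i)] We have $t_n=\Theta\big((n-1)!\,r^{-n}\big)$.
\item[(ii)] There are $c,C>0$ such that $n^{c-1}\le f_nr^n/n!\le C/\sqrt{\log n}$ for large $n$. Moreover $f_{n+1}/(nf_n)\to1/r$.
\item[(iii)] The number of trees in a uniformly random $S$-avoiding forest on $[n]$ is asymptotically normal, with mean and variance $\Theta(\log n)$. The numbers of trees with $j=1,2,\ldots$ vertices converge jointly to independent Poisson variables with means $t_jr^j/j!=\Theta(1/j)$.
\end{enumerate}
\end{thm}

Part (iii) is \cite[Conjecture 4.11]{R} for anchored sets. The inequality underlying both theorems holds for all sets of patterns, and it settles three more problems. For a general set $S$, let $r$ be the radius of convergence of $T(x)=\sum t_nx^n/n!$, and define $L_S=1/(er)=\limsup f_n^{1/n}/n$.

\begin{thm}\label{all}
Let $S$ be any nonempty set of patterns of length at least two.
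\begin{enumerate}
\item[(i)] If $r<\infty$, then $T'(x)\ge c/(r-x)$ as $x\uparrow r$, for some $c>0$. In all cases $L_S<1$.
\item[(ii)] Let $B$ be a Marcus-Tardos constant of a pattern in $S$. For $d>16e^{2B}$, let $x_d$ be the positive root of
\[1+\sum_{j=1}^d\frac{t_jx^j}{(j-1)!}=\frac d{16e^{2B}}.\]
Then $1/(ex_d)>L_S$ and $1/(ex_d)\to L_S$.
\item[(iii)] If a pattern $\pi$ properly contains a pattern $\sigma$, then $L_{\{\pi\}}>L_{\{\sigma\}}$.
\end{enumerate}
\end{thm}

These three parts resolve, respectively, Conjecture 4.2, Question 4.1 and Conjecture 4.3 of \cite{R}. Together with the convergent lower bounds of \cite{R}, part (ii) computes $L_S$ to any precision for every finite uncovered set.

Our approach is to give the vertices real labels and to study all the generating functions of forests that can hang below a given path. The basic estimate, Lemma \ref{key}, uses the Marcus-Tardos theorem to bound a second moment by the square of a first moment. It plays the role of the Aizenman-Newman inequality in percolation \cite{AN}. For anchored sets a renewal equation gives the reverse inequality, and the two together allow us to extract coefficients. Theorem \ref{anch}(i) then puts the forests close to the logarithmic structures of \cite{FS,ABT}, whose limit laws appear in part (iii).

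Section \ref{def} sets up the generating functions. Sections \ref{sall}, \ref{sanch} and \ref{smono} prove Theorems \ref{all}, \ref{anch} and \ref{mono}, in that order. Section \ref{fut} describes what remains open.

\section{Definitions and Notations}\label{def}

Our forests have distinct labels and one root in each component, and children are unordered. A \emph{path} runs downward from a root. Throughout, $S$ is a nonempty set of patterns of length at least two. We fix a pattern in $S$, and let $k$ be its length and $B$ its Marcus-Tardos constant. Reversing the order of the labels shows that complementing all the patterns changes no count.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$. The positive constants $c,C$ may change from line to line, and depend only on $S$ unless we say otherwise. We put $\vt=x\,d/dx$ and $\log^+=\max(\log,0)$.

The exponential generating function of $f_n$ is $F=e^T$. If $S$ is uncovered, then $r\le1$ and $t_{n+1}\ge f_n$ \cite[Proposition 3.2]{R}. The latter gives $(1/F)'\le-1$, so
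\begin{equation}\label{pole}
F(x)\le\frac1{r-x}\qquad(0\le x<r,\ S\text{ uncovered}).
\end{equation}

\begin{defn}
A \emph{word} is a finite sequence of distinct numbers in $(0,1)$. It is \emph{valid} if it avoids $S$. Let $w$ be valid, and give $n$ vertices independent uniform labels in $(0,1)$. Let $t_{w,n}$ be the expected number of rooted trees on these vertices such that $wp$ is valid for every path $p$. Set
\[T_w=\sum_{n\ge1}t_{w,n}\frac{x^n}{n!},\qquad F_w=e^{T_w},\qquad N_w=1+\vt T_w,\qquad M_w=\vt^2T_w.\]
If $w$ is not valid, set $F_w=0$. Integrands containing such a factor are zero.
\end{defn}

We omit the subscript for the empty word, which gives the original $T$ and $F$. One may think of $T_w$ as a total weight of trees, with each vertex weighted by $x\,dy$. Removing the root and then applying $\vt$ gives
\begin{equation}\label{rec}
T_w=x\!\int_0^1\!F_{wy}\,dy,\qquad N_w=1+x\!\int_0^1\!F_{wy}N_{wy}\,dy,\qquad M_w=x\!\int_0^1\!F_{wy}(N_{wy}^2+M_{wy})\,dy.
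\end{equation}
Deleting letters from $w$ can only increase the coefficients of these series. We call this \emph{monotonicity}.

\begin{lem}\label{mt}
If $\varphi\ge0$ has integral $A$ on $(0,1)$, then the integral of $\varphi(y_1)\cdots\varphi(y_\ell)$ over the valid words of length $\ell$ is at most $(BA)^\ell/\ell!$.
\end{lem}

\begin{proof}
Independent samples from the density $\varphi/A$ appear in uniformly random order.
\end{proof}

\begin{lem}\label{asc}
Suppose that every pattern in $S$ begins with its largest entry. If $w$ is valid and $y<z$ exceed all its letters, then $wy$ is valid and $T_{wyz}=T_{wz}$. In particular, $F_y$ is nonincreasing in $y$.
\end{lem}

\begin{proof}
An occurrence of a pattern that uses $y$ must begin at $y$, so $wy$ is valid. In $wyzp$, such an occurrence cannot use $z$, and we may replace $y$ by $z$ in it. Finally, $F_z=F_{yz}\le F_y$ for $y<z$.
\end{proof}

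\section{Forest Stanley-Wilf Limits}\label{sall}

Let $C_0=2e^{2B}$.

\begin{lem}\label{key}
For every valid $w$ and all $x>0$ and $\delta\ge0$, with the convention $1/\infty=0$,
\[N_w(x)^2+M_w(x)\le C_0N_w(x)^2,\qquad \frac1{N_w(xe^\delta)}\ge\frac1{N_w(x)}-C_0\delta.\]
\end{lem}

\begin{proof}
Suppose first that $S$ contains all patterns of some length. Then the forests have bounded depth and all the series are entire. Put $Q_w=N_w^2+M_w$. By monotonicity, $R=\sup_wQ_w/N_w^2$ is finite.

Fix $w$, and give a word $u=u_1\cdots u_\ell$ the density $\rho(u)=\prod_ixF_{wu_1\cdots u_i}$. Call $u$ \emph{heavy} if $wu$ is valid and $N_{wu}>N_w/2$. By monotonicity, each letter of a heavy word is heavy by itself, and $\rho(u)\le\prod_ixF_{wu_i}$. By \eqref{rec}, the integral of $xF_{wy}$ over the heavy letters $y$ is at most $2$. Lemma \ref{mt} now shows that the heavy words, including the empty word, have total mass at most $e^{2B}$.

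Iterate \eqref{rec}, stopping at the first word that is not heavy, and let $\mathcal L$ be the set of stopping words. Then $\int_{\mathcal L}\rho N_{wu}\le N_w$, and
\[Q_w=\int_{\text{heavy}}\rho N_{wu}^2+\int_{\mathcal L}\rho\,Q_{wu}\le e^{2B}N_w^2+R\cdot\frac{N_w}2\cdot N_w.\]
Hence $R\le2e^{2B}$, which is the first inequality. The second follows because $\vt N_w=M_w$.

For general $S$, add all patterns of length $d$ and let $d\to\infty$. The constant $B$ is unaffected, and the series converge monotonically.
\end{proof}

If $T_w$ has a finite radius of convergence $r_w$, then letting $xe^\delta\downarrow r_w$ gives
\begin{equation}\label{blow}
N_w(x)\ge\frac1{C_0\log(r_w/x)}\quad(x<r_w),\qquad\text{and hence}\qquad T_w(r_w)=\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{all}]
(i) The bound on $T'$ is \eqref{blow}. The generating function $\sum n^{n-1}x^n/n!$ of all rooted trees converges at $1/e$. So $T(1/e)<\infty$, and \eqref{blow} forces $r>1/e$.

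(ii) Put $A=d/(8C_0)>1$, and suppose that $x_d\ge r$. By \eqref{blow} there is an $x<r$ with $N(x)=2A$. The terms of $N(x)$ of degree at most $d$ sum to at most $A$. The other terms sum to at most $M(x)/d\le4C_0A^2/d=A/2$, a contradiction. Thus $x_d<r$. Conversely, if $x<r$, then $x_d>x$ as soon as $d>8C_0N(x)$.

(iii) We may assume $|\pi|=|\sigma|+1$ and $|\sigma|\ge2$. Superscripts will indicate the pattern avoided. Suppose that $T^\pi$ and $T^\sigma$ have the same radius $r$. By \eqref{pole} and (i),
\[T^\pi(x)\le\log\frac1{r-x}\lesssim T^\sigma(x)\qquad(x\uparrow r).\]
We obtain a contradiction by showing that $T^\pi/T^\sigma\to\infty$. If deleting the first entry of $\pi$ leaves $\sigma$, then $T^\pi\ge x\exp(T^\sigma)$ and we are done. So suppose that it does not.

Call a $\sigma$-avoiding word $yz$ \emph{good} if there are an interval of length at least $1/3$ missing $y$ and $z$, and a pattern $\tau$ with $1\le|\tau|\le|\sigma|$, with the following property: whenever $v$ lies in the interval and has pattern $\tau$, the word $yzv$ contains $\sigma$ and avoids $\pi$. In this case $T^\pi_{yz}-T^\sigma_{yz}\ge c$ for $x\ge r/2$. Two applications of \eqref{rec} and $e^a\ge1+a$ give
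\[T^\pi-T^\sigma\ge c\,x^2\iint_{\text{good}}F_y^\sigma F_{yz}^\sigma\,dy\,dz.\]
Note that if $v$ has pattern $\sigma$, then any occurrence of $\pi$ in $yzv$ uses both $y$ and $z$.

Suppose that $\sigma$ begins with its largest entry; the case where it begins with $1$ is symmetric. Every pair $y<z<1/2$ is good, with $\tau=\sigma$ and the interval $(1/2,1)$. Indeed, otherwise $\pi$ would begin with $12$, and then $\sigma$ would begin with $1$. By Lemma \ref{asc},
\[x^2\iint_{\text{good}}F_y^\sigma F_{yz}^\sigma\ge\frac12\Big(x\int_0^{1/2}F^\sigma_y\,dy\Big)^2\ge\frac{(T^\sigma)^2}8.\]

Suppose finally that $\sigma$ begins with neither extreme. We claim that every $yz$ is good, using the longest interval that misses $y$ and $z$. If $\tau=\sigma$ fails, then $\pi$ is the pattern of a word $yzv'$ with $v'$ in that interval. The entry of $\pi$ deleted to form $\sigma$ is not the first. It is not the second either, since $yv'$ begins with an extreme entry. So it lies in $v'$, and the rest of $v'$ supplies $\tau$. Now Jensen's inequality gives
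\[x^2\iint F_y^\sigma F_{yz}^\sigma=x\int_0^1F_y^\sigma\log F^\sigma_y\,dy\ge T^\sigma\log(T^\sigma/x).\]
In both cases $T^\pi/T^\sigma\to\infty$.
\end{proof}

\section{Anchored Sets}\label{sanch}

In this section $S$ is anchored, and by complementation every pattern in it begins with its largest entry. All estimates are uniform in the valid word $w$ and in $0<x<r$. We normalize the counts by
\[\hf_n=\frac{f_nr^n}{n!},\qquad \htt_n=\frac{t_nr^n}{(n-1)!}.\]

\subsection{A renewal equation}

Let $\bar w$ be the largest letter of $w$, or $0$ if $w$ is empty. For $y\ge\bar w$, define
\[J_w(y)=x\int_0^yF_{wyz}\,dz,\qquad\Phi_w(y)=\exp\Big(-x\int_y^1F_{wz}\,dz\Big).\]
For $y>\bar w$, Lemma \ref{asc} gives $F_{wy}=e^{J_w(y)}/\Phi_w(y)$. Hence $\partial_y\Phi_w=xe^{J_w(y)}$, and
\begin{equation}\label{phi}
\Phi_w(y)=1-x\int_y^1e^{J_w(z)}\,dz.
\end{equation}
For the empty word and $y=0$, this reads
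\begin{equation}\label{renew}
F=\frac1{1-W},\qquad W=x\int_0^1e^{J(y)}\,dy.
\end{equation}
The series $W$ counts the $S$-avoiding trees whose root exceeds all its children. Without avoidance, such trees were counted in \cite{CDG}. Since $W$ has nonnegative coefficients, \eqref{renew} also proves, for anchored sets, the inequality $f_{m+n}\ge\binom{m+n}mf_mf_n$ that Ren observed in data.

\begin{lem}\label{six}
We have $xyF_y\le6k$ for all $y$. Consequently $x\int_0^{\bar w}F_{wz}\,dz\le6k$, and in particular $J(y)\le6k$.
\end{lem}

\begin{proof}
Put $P(y)=xyF_y$. We claim that $P(y)>6k$ implies $F_{y/2}\ge2F_y$, and so $P(y/2)\ge P(y)$. This suffices, because $P(y)\le xyF\to0$ as $y\to0$.

Suppose that $P(y)>6k$ and $F_w<2F_y$, where $w$ is the one-letter word $y/2$. For $z\in(y/2,y)$ we have $F_{wz}=F_z\ge F_y$. If $u$ is any word with $F_{wu}\ge F_y/2$, then
\[x\int_0^1(F_{wz}-F_{wuz})\,dz=\log(F_w/F_{wu})<\log4,\]
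and the integrand is nonnegative. So the set of $z\in(y/2,y)$ with $F_{wuz}<F_y/2$ has measure less than $2\log4/(xF_y)<y/(2k)$.

Split $(y/2,y)$ into $k$ equal intervals. Starting from the empty word, we can append to $u$ a letter from any interval we choose, while keeping $F_{wu}\ge F_y/2$. This produces a valid word containing our fixed pattern of length $k$, which is absurd. The consequence follows from $F_{wz}\le F_{\bar w}$.
\end{proof}

\begin{lem}\label{two}
We have $(N_w-1)^2\lesssim M_w\lesssim N_w^2$. For $0<\delta\le1$,
\[N_w(xe^{-\delta})\asymp\frac{N_w(x)}{1+\delta N_w(x)},\qquad N(re^{-\delta})\asymp\frac1\delta.\]
\end{lem}

\begin{proof}
Write $T_w=U+V$, where $U=-\log\Phi_w(\bar w)$ and $V=x\int_0^{\bar w}F_{wz}\,dz$. By \eqref{phi}, $U=-\log(1-P)$ for a series $P$ with nonnegative coefficients, so $(\vt U)^2\le\vt^2U$. By Cauchy-Schwarz and Lemma \ref{six}, $(\vt V)^2\le V\vt^2V\le6k\,\vt^2V$. This gives the lower bound on $M_w$, and Lemma \ref{key} gives the upper bound.

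Since $\vt N_w=M_w$, integrating these two differential inequalities gives the estimate for $N_w(xe^{-\delta})$. The last estimate follows on letting $x\uparrow r$ and using \eqref{blow}.
\end{proof}

\subsection{Extracting coefficients}

\begin{lem}\label{damp}
\leavevmode
\begin{enumerate}
\item[(a)] For $\alpha\in\{1/4,1/2\}$, we have $x\int_0^1F_{wy}N_{wy}^\alpha\,dy\lesssim N_w^\alpha$.
\item[(b)] For each $\eta>0$ there is an $A$ such that $|F_w(xe^{i\pi\theta})|\le\eta F_w(x)$ whenever $|\theta|\le1$ and $|\theta|N_w(x)\ge A$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<\delta\le1$, put $E_w(\delta)=x\int F_{wy}\min(1,\delta N_{wy})\,dy$. By Lemma \ref{two},
\[\Delta_w:=\delta+T_w(x)-T_w(xe^{-\delta})=\int_0^\delta N_w(xe^{-s})\,ds\asymp\log(1+\delta N_w).\]
By \eqref{rec}, $\Delta_w-\delta=x\int F_{wy}(1-e^{-\Delta_{wy}})\,dy\asymp E_w(\delta)$. Therefore
\begin{equation}\label{E}
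c\log(1+\delta N_w)-C\le E_w(\delta)\le C\log(1+\delta N_w).
\end{equation}
Since $1\le N_{wy}\le N_w$, the integral in (a) is at most a constant times $\sum_{1\le2^j\le N_w}2^{j\alpha}E_w(2^{-j})$, which is $O(N_w^\alpha)$.

For (b), we may take $\theta>0$. Put $D_w=T_w(x)-\operatorname{Re}T_w(xe^{i\pi\theta})$. We must show that $D_w\to\infty$ uniformly as $\theta N_w\to\infty$. We first show that
\begin{equation}\label{Dc}
D_w\ge c\qquad\text{whenever }\theta N_w\ge2.
\end{equation}
Let $\varepsilon$ be a small constant, and suppose that $\theta\le\varepsilon/2$. Choose $x'\le x$ with $N_w(x')=\varepsilon/\theta$, call this number $Z$, and let $\nu_j$ be the term of degree $j$ in $T_w(x')$. Lemma \ref{two} gives $\sum j^2\nu_j\gtrsim Z^2$. Lemma \ref{key} gives $\sum j\nu_je^{j/(2C_0Z)}\le2Z$, and hence $\sum j^3\nu_j\lesssim Z^3$. Thus $\sum_{j>1/\theta}j^2\nu_j\lesssim\varepsilon Z^2$. If $\varepsilon$ is small enough, then
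\[D_w\ge\sum_{j\le1/\theta}\nu_j(1-\cos\pi j\theta)\gtrsim\theta^2Z^2=\varepsilon^2.\]
Now suppose that $\theta>\varepsilon/2$. Let $a$ be the measure of $\{y:wy\text{ is valid}\}$. Every tree counted by $T_w$ has all its labels in this set, so $2\le N_w(x)\le N(ax)$. Hence the linear term $ax$ of $T_w$ is bounded below, and $D_w\ge ax(1-\cos\pi\theta)\ge c$. This proves \eqref{Dc}.

By \eqref{rec} and \eqref{Dc},
\[D_w\ge x\int_0^1F_{wy}(1-e^{-D_{wy}})\,dy\gtrsim x\int_{\theta N_{wy}\ge2}F_{wy}\,dy\ge E_w(\theta/b)-\frac2bE_w(\theta)\]
for any $b\ge2$. If $b$ is a large enough constant, \eqref{E} shows that the right side tends to infinity with $\theta N_w$.
\end{proof}

\begin{prop}\label{holder}
For $n,h\ge1$, we have $\htt_n\lesssim1$ and $|\htt_{n+h}-\htt_n|\lesssim\sqrt{h/n}$.
\end{prop}

\begin{proof}
Let $\zeta=xe^{i\pi\theta}$ with $0<|\theta|\le1$, and put $\beta_w=|\theta|^{-3/4}N_w(x)^{1/4}\ge1$. By Lemma \ref{damp}(a), there is a constant $C_1$ with $x\int F_{wy}\beta_{wy}^j\,dy\le C_1\beta_w^j$ for $j=1,2$. Take $A$ from Lemma \ref{damp}(b) with $\eta=1/(2C_1)$. The suprema
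\[R_1=\sup_w|N_w(\zeta)|/\beta_w,\qquad R_2=\sup_w|M_w(\zeta)|/\beta_w^2\]
are finite by monotonicity.

Evaluate \eqref{rec} at $\zeta$. For letters with $|\theta|N_{wy}(x)<A$, use $N_{wy}(x)\le A^{3/4}\beta_{wy}$ and Lemma \ref{key}. For the other letters, use $|F_{wy}(\zeta)|\le\eta F_{wy}(x)$. We obtain
\[R_1\le1+C_1A^{3/4}+R_1/2,\qquad R_2\le C_0C_1A^{3/2}+(R_1^2+R_2)/2.\]
So $R_2\lesssim1$. At $x=re^{-1/n}$, this and the trivial bound $|M(\zeta)|\le M(x)$ give
\[|M(\zeta)|\lesssim\min\big(n^2,\ n^{1/2}|\theta|^{-3/2}\big).\]
The $j$th Fourier coefficient of $M$ on this circle is $j\htt_je^{-j/n}$. Each coefficient is therefore $O(n)$. Two coefficients whose indices differ by $h$ differ by
\[O\Big(\int_0^1\min(1,h\theta)\,n^{1/2}\theta^{-3/2}\,d\theta\Big)=O(\sqrt{nh}).\]
Taking $j=n$ and $j=n+h$ proves the proposition for $h\le n$. For $h>n$, the second bound follows from the first.
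\end{proof}

\subsection{Counts and limit laws}

\begin{proof}[Proof of Theorem \ref{anch}]
Let $H(n)=F(re^{-1/n})$. Lemma \ref{two} gives $H(2n)\lesssim H(n)$. For large $n$ we also have
\begin{equation}\label{avg}
\sum_{i<n}\hf_i\asymp H(n),\qquad\sum_{j\le n}\htt_j\gtrsim n.
\end{equation}
To see this, take $x=re^{-A/n}$ with $A$ a large constant. Then $\vt F/F=\vt T\le n/2$, so the terms of degree less than $n$ make up at least half of $F(x)$. Also $\sum\htt_je^{-Aj/n}\ge cn/A$, and the terms with $j>n$ contribute at most $Cne^{-A}/A$. The upper bound on $\sum_{i<n}\hf_i$ is immediate.

The identity $\vt F=F\vt T$ reads $n\hf_n=\sum_j\htt_j\hf_{n-j}$, so $\hf_n\lesssim H(n)/n$. We now prove the reverse inequality. By \eqref{avg} and Proposition \ref{holder}, there are $c,\gamma>0$ with the following property. For any fixed $\varepsilon>0$ and all large $n$, there is an integer $p\in[c\varepsilon n,\varepsilon n]$ such that $\htt_j\ge c$ on $[p,(1+\gamma)p]$. Put $q=\lfloor n/((1+\gamma/2)p)\rfloor$. Counting the forests with $q$ trees whose sizes lie in this interval, and with fewer than $p$ other vertices, gives
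\[\hf_n\ge\sum_{i<p}\frac{\hf_i}{q!}\sum_{\substack{j_1+\cdots+j_q=n-i\\ p\le j_l\le(1+\gamma)p}}\ \prod_{l=1}^q\frac{\htt_{j_l}}{j_l}.\]
Fix $\varepsilon$ so small that $(n-i)/q$ lies in the middle half of the interval for all $i<p$. Then $q$ is bounded, and the inner sum has $\gtrsim n^{q-1}$ terms, each $\gtrsim n^{-q}$. By \eqref{avg},
\begin{equation}\label{fH}
\hf_n\asymp H(n)/n.
\end{equation}

(i) Put $K=\vt W$, and write $K(rx)=\sum k_jx^j$ with $k_j\ge0$. By \eqref{renew}, $\vt T=KF$. Using \eqref{fH} and \eqref{avg},
\[\htt_n=\sum_jk_j\hf_{n-j}\gtrsim\frac1n\Big(\sum_{i\le n/2}\hf_i\Big)\Big(\sum_{j\le n/2}k_j\Big)\ge\frac1n\sum_{j\le n/2}\htt_j\gtrsim1.\]
Together with Proposition \ref{holder}, this proves (i).

(ii) Lemma \ref{two} gives $H(n)\gtrsim n^c$, and the lower bound follows from \eqref{fH}. For the upper bound, let $x=re^{-1/n}$. Then $\hf_n\asymp F/\vt T=1/K(x)$. Below a word $yz$ with $z<y$, we may hang any $S$-avoiding forest whose labels exceed $y$. So $J(y)$ dominates $xyF(x(1-y))$ coefficientwise. Now $K\ge x\int\vt J(y)\,dy$, we have $\vt F=(\vt T)^2/K$, and $K$ is increasing. Therefore
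\[K(x)^2\ge x^2\int_0^{1/2}y\,\big[(\vt T)(x(1-y))\big]^2\,dy\gtrsim\int_0^{1/2}\frac{y\,dy}{(y+1/n)^2}\gtrsim\log n.\]
The ratio limit is a special case of \eqref{ratio} below.

(iii) For $s\in[1/2,2]$, let $\hf_n(s)$ be the coefficient of $x^n$ in $F(rx)^s$. Then $n\hf_n(s)=s\sum_j\htt_j\hf_{n-j}(s)$. By (i), $n\hf_n(s)\asymp\sum_{i<n}\hf_i(s)$, and in particular $\hf_i(s)\lesssim\hf_n(s)$ for $n/2\le i\le n$. For $h\le n/2$, Proposition \ref{holder} gives
\[\big|n\hf_n(s)-(n-h)\hf_{n-h}(s)\big|\lesssim\sum_{i<n}\hf_i(s)\sqrt{\frac h{n-i}}\lesssim\sqrt{hn}\,\hf_n(s),\]
where we split the sum at $i=n/2$. Hence
\begin{equation}\label{ratio}
\hf_{n-h}(s)/\hf_n(s)=1+O(\sqrt{h/n}).
\end{equation}
Put $\mu_n=\sum_{j\le n}\htt_j/j\asymp\log n$. Since $\partial_sF^s=TF^s$,
\[\partial_s\log\hf_n(s)=\sum_{j\le n}\frac{\htt_j}j\,\frac{\hf_{n-j}(s)}{\hf_n(s)}=\mu_n+O(1).\]
Here we used \eqref{ratio} for $j\le n/2$, and $\sum_{i<n}\hf_i(s)\lesssim n\hf_n(s)$ for $j>n/2$. If $X_n$ is the number of trees, then $\mathbb Es^{X_n}=\hf_n(s)/\hf_n$. Thus
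\[\log\mathbb Es^{X_n}=(s-1)\mu_n+O(|s-1|).\]
Taking $s=e^{\tau/\sqrt{\mu_n}}$, we see that the moment generating function of $(X_n-\mu_n)/\sqrt{\mu_n}$ tends to $e^{\tau^2/2}$. This gives asymptotic normality and convergence of the first two moments.

Finally, the joint factorial moment of orders $m_1,\ldots,m_d$ of the numbers of trees of sizes $1,\ldots,d$ is $\prod_j(\htt_j/j)^{m_j}\cdot\hf_{n-\sum jm_j}/\hf_n$. By \eqref{ratio}, it tends to the corresponding Poisson moment.
\end{proof}

\begin{rem}
The root of a random tree on $[n]$ has any given label with probability at most $f_{n-1}/t_n\asymp\hf_{n-1}$, which tends to $0$. Hence the limiting root probabilities of \cite[Conjecture 4.10]{R} all vanish for anchored sets, and do not sum to $1$ as predicted there.
\end{rem}

One more hypothesis turns the estimates above into asymptotic equivalences.

\begin{prop}\label{equiv}
Suppose that $J(y)\to0$ as $y\to0$, uniformly in $x<r$. Then $\htt_n\to1$ and $\hf_n\sim F(re^{-1/n})/n$.
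\end{prop}

\begin{proof}
Let $x\uparrow r$. By \eqref{renew}, $M=(\vt T)^2+F\vt^2W$. By monotonicity and Lemma \ref{key}, $\vt J(y)\le J(y)N_y$ and $\vt^2J(y)\lesssim J(y)N_y^2$. Hence $\vt^2W\lesssim1+\int J(y)N_y^2\,dy$.

From $F_y=e^{J(y)}/\Phi(y)$ we get $N_y\le1+J(y)N_y+K/\Phi(y)$. So $N_y\lesssim K/\Phi(y)$ for $y\le y_0$, where $y_0$ is chosen so that $J\le1/2$ on $(0,y_0]$. The same bound holds for $y>y_0$, because $N_y\le N_{y_0}(r)<\infty$ by Lemma \ref{six} and \eqref{blow}. Since $\Phi(y)\ge1/F+xy$,
\[\vt^2W\lesssim1+K^2\int_0^1\frac{J(y)\,dy}{(1/F+y)^2}=o(K^2F).\]
Thus $M\sim N^2$, and so $N(re^{-\delta})\sim1/\delta$. In particular, $\delta F(re^{-\delta})$ is slowly varying.

Karamata's theorem \cite[Section XIII.5]{Fe} states that if $c_i\ge0$ and $\sum c_ie^{-i\delta}\sim\delta^{-1}\ell(1/\delta)$ with $\ell$ slowly varying, then $\sum_{i<n}c_i\sim n\ell(n)$. It gives $\sum_{j<n}\htt_j\sim n$, so $\htt_n\to1$ by Proposition \ref{holder}. Then $n\hf_n=\sum_j\htt_j\hf_{n-j}\sim\sum_{i<n}\hf_i\sim F(re^{-1/n})$.
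\end{proof}

\section{Monotone Patterns}\label{smono}

We now take $S=\{k\cdots21\}$ and put $m=k-1$. We work at $x=r$ and stretch the labels to $(0,r)$, so that each vertex has weight $dy$. The effect of a word on later labels is recorded by $m$ thresholds, as in patience sorting. The resulting recursion is a continuous form of the one in \cite[Section 3.3]{GP}.

\subsection{States}

\begin{defn}
A \emph{state} is a vector $\y=(y_1,\ldots,y_m)$ with $r=y_0\ge y_1\ge\cdots\ge y_m\ge0$ and $y_1>0$. Let $G(\y)$ be the total weight of the forests in which every path satisfies the following condition: for $0\le j\le m$, its entries below $y_j$ contain no decreasing subsequence of length $k-j$.
\end{defn}

Consider a root with label $t\in(y_i,y_{i-1})$. The forest below it is constrained by the state $\y\oplus t$ obtained by replacing $y_i$ with $t$. We call this a \emph{step at level $i$}, and a \emph{descent} if $i\ge2$. Thus $\log G(\y)=\int_{y_m}^rG(\y\oplus t)\,dt$. Put $J(\y)=\int_{y_m}^{y_1}G(\y\oplus t)\,dt$. As in \eqref{phi},
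\begin{equation}\label{GPhi}
G=\frac{e^J}\Phi,\qquad\Phi(\y)=\exp\Big(-\int_{y_1}^rG(z,y_2,\ldots,y_m)\,dz\Big)=1-\int_{y_1}^re^{J(z,y_2,\ldots,y_m)}\,dz.
\end{equation}
Lemma \ref{six} gives $J\le y_1G\le6k$, so $G\asymp1/\Phi$. The function $G$ is nonincreasing in each coordinate, and $\Phi$ is nondecreasing.

For $1\le j\le m$, let
\[g_j(t)=\Phi(\underbrace{t,\ldots,t}_j,0,\ldots,0).\]
Put $g_j(t)=1$ for $t>r$, and $g_{m+1}\equiv1$. Since $F(r)=\infty$, we have $t\le g_1(t)\lesssim t$ on $(0,1]$. Also $g_1\le\cdots\le g_{m+1}$ and $\Phi(\y)\ge g_j(y_j)$. Define
\[\Lambda_j(t)=\log\big(g_j(t)/t\big)\ge0,\qquad\gamma(t)=\frac1{1+\Lambda_3(t)}\qquad(0<t\le1).\]
Our goal is to estimate $g_m(t)=1/F(r-t)$.

We take derivatives only at states with $y_m\ge\varepsilon>0$. There, $\log G$ is a power series in the gaps $y_{j-1}-y_j$, dominated by $T$ evaluated at their sum. So the derivatives and suprema below are finite. No constant will depend on $\varepsilon$, and the integrated inequalities extend to $y_m=0$ by monotone convergence.

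For $2\le j\le m$, put $h_j=-\partial_j\log G\ge0$, $\kappa_j=\partial_j\Phi$ and $D_j=-\partial_jJ$. Differentiating the definitions gives
\begin{equation}\label{der}
h_j=\frac{\kappa_j}\Phi+D_j,\qquad\kappa_j(\y)=\int_{\Phi(\y)}^1D_j\,du,\qquad D_j(\y)=\sigma_j(\y)+\int^*(Gh_j)(\y\oplus t)\,dt.
\end{equation}
The middle integral runs along the states $(z,y_2,\ldots,y_m)$ with $z\ge y_1$, parametrized by their value $u$ of $\Phi$. The starred integral runs over the descents at levels other than $j$. The boundary term is $\sigma_m=G$ when $j=m$. For $j<m$ it is $\sigma_j(\y)=G(\y)-G(\y^*)$, where $\y^*$ is $\y$ with $y_{j+1}$ raised to $y_j$.

\begin{lem}\label{first}
For $2\le j\le m$,
\[\kappa_j(\y)\ge\int_{\Phi(\y)}^1\sigma_j\,du\ge\tfrac12\log^+\frac{c\,g_{j+1}(y_j)}{\Phi(\y)},\qquad g_j(t)\gtrsim t\big(1+\Lambda_{j+1}(t/2)\big).\]
Moreover, $\Lambda_j(t)\to\infty$ as $t\to0$, and $J(\y)\to0$ as $\Phi(\y)\to0$.
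\end{lem}

\begin{proof}
We have $G\ge1/\Phi$ and $G(\y^*)\lesssim1/g_{j+1}(y_j)$. So $\sigma_j\ge1/(2\Phi)$ when $\Phi\le cg_{j+1}(y_j)$, which gives the first claim. Integrate it along the states $(t,\ldots,t,\tau,0,\ldots,0)$, with $\tau\in[t/2,t]$ in position $j$. This gives $4g_j(t)/t\ge\log\big(cg_{j+1}(t/2)/g_j(t)\big)$, which implies the second claim since $g_j(t)\ge t$.

As $\Lambda_{m+1}(t)=\log(1/t)$, downward induction on $j$ gives $\Lambda_j\to\infty$. Finally, let $u=\Phi(\y)\ge y_1$. A descent with label $t$ leads to a state whose second coordinate is at least $t$. Hence $J(\y)\lesssim\int_0^udt/\max(u,g_2(t))$, which tends to $0$ with $u$.
\end{proof}

In particular, Proposition \ref{equiv} applies to every monotone pattern.

\subsection{Upper and lower bounds}

We will twice use the following consequence of Lemma \ref{mt}. Every sequence of descents from $\y$ has labels below $y_1$ and step densities at most $G(\y)$. So the sequences of length $\ell$ have total mass at most $(6kB)^\ell/\ell!$. Now suppose that a bounded function $f\ge0$ satisfies $f(\y)\le\varphi(\y)+\int(Gf)(\y\oplus t)\,dt$, where the integral is over some of the descents. Iterating gives
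\begin{equation}\label{desc}
f(\y)\lesssim\sup\{\varphi(\y'):\y'\text{ is }\y\text{ or is reached from }\y\text{ by such descents}\}.
\end{equation}

\begin{lem}\label{source}
For $2\le j\le m$, we have $\sigma_j\lesssim\Phi^{-1}\min\big(1,g_{j+1}(y_j)/\Phi\big)$.
\end{lem}

\begin{proof}
This is clear for $j=m$. Otherwise fix $\tau$ and put $g=g_{j+1}(\tau)$. For a state with $y_j\ge\tau$, let $\y^\tau$ be obtained by replacing $y_{j+1}$ with $\max(y_{j+1},\tau)$. Let
\[f(\y)=\log\frac{G(\y)}{G(\y^\tau)}=\log\frac{\Phi(\y^\tau)}{\Phi(\y)}+J(\y)-J(\y^\tau).\]
Since $\sigma_j\le G\min(1,f)$ when $y_j=\tau$, it suffices to show that $f\lesssim g/\Phi$.

The difference $J(\y)-J(\y^\tau)$ is the weight of the trees with root below $y_1$ that satisfy the conditions of $\y$ and violate one additional condition. This weight can only grow if we replace $y_2,\ldots,y_m$ by $0$ and keep the additional condition. Integrating over the first coordinate in \eqref{GPhi}, we get
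\[\Phi(\y^\tau)-\Phi(\y)\lesssim g_{j+1}(\tau)-g_1(\tau)\le g.\]
For $t>\tau$ we have $\y^\tau\oplus t=(\y\oplus t)^\tau$. Hence
\[J(\y)-J(\y^\tau)\le\tau G(\y)+\int_{\max(\tau,y_m)}^{y_1}(Gf)(\y\oplus t)\,dt.\]
As $\tau\le g$, we may apply \eqref{desc} with $\varphi=Cg/\Phi$.
\end{proof}

From now on $k\ge4$, except in the final proof. For $3\le j\le m$, put
\[I_j(t)=\int_t^{g_{j+1}(t)}\gamma(u)\,\frac{du}u.\]

\begin{lem}\label{upper}
We have $\kappa_2(\y)\lesssim1+\log^+\big(g_3(y_2)/\Phi(\y)\big)$. For $3\le j\le m$,
\[\Lambda_j(t)\lesssim1+\log\big(1+\Lambda_{j+1}(t)\big)+I_j(t).\]
\end{lem}

\begin{proof}
Fix $j\ge2$ and $\tau$. Put $g=g_{j+1}(\tau)$ and $\psi(s)=\min(1,g/s)$. Let $\overline\kappa(s)$ be the supremum of $\kappa_j$ over the states with $y_j=\tau$ and $\Phi\ge s$. By \eqref{der}, \eqref{desc} and Lemma \ref{source}, every state with $y_j=\tau$ satisfies
\[h_j\lesssim\big(\overline\kappa(\Phi)+\psi(\Phi)\big)/\Phi.\]

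Let $i=3$ if $j=2$, and $i=2$ otherwise. The starred integral in \eqref{der} involves only levels at least $i$, so in it $\Phi(\y\oplus t)\ge\max(\Phi(\y),g_i(t))$. Define
\[\beta(u)=\int_0^u\frac{dt}{\max(u,g_i(t))^2}\le\frac1u.\]
At a state with $y_j=\tau$ and $\Phi=u$, we obtain $D_j\lesssim\psi(u)/u+\overline\kappa(u)\beta(u)$. Integrating and applying Gr\"onwall's inequality gives
\[\overline\kappa(s)\lesssim\int_s^1\frac{\psi(u)}u\exp\Big(C\int_s^u\beta\Big)\,du.\]
By Lemma \ref{first}, $u\beta(u)\to0$ as $u\to0$. So $\exp(C\int_s^u\beta)\lesssim(u/s)^{1/2}$ for all $s\le u\le1$. It follows that $\overline\kappa(s)\lesssim1$ for $s\ge g$. For $s<g$, it follows that $\overline\kappa(s)\lesssim(1+\log(g/s))\exp(C\int_s^g\beta)$. Exchanging the order of integration gives $\int_s^g\beta\le2+2\int_s^gdt/g_i(t)$, so
\begin{equation}\label{kap}
\overline\kappa(s)\lesssim\big(1+\log(g/s)\big)\exp\Big(C\int_s^g\frac{dt}{g_i(t)}\Big)\qquad(s<g).
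\end{equation}
If $j=2$ and $s\ge\tau$, the last integral is at most $g/g_3(\tau)=1$. Since $\Phi(\y)\ge y_2$, this proves the first claim.

For the second claim, pass from $g_1(t)$ to $g_j(t)$ by raising the coordinates $2,\ldots,j$ from $0$ to $t$, one at a time. All the states involved have $\Phi\ge t$, so \eqref{kap} gives
\[g_j(t)\lesssim t\big(1+\Lambda_{j+1}(t)\big)\exp\Big(C\int_t^{g_{j+1}(t)}\frac{du}{g_2(u)}\Big).\]
By Lemma \ref{first}, $1/g_2(u)\lesssim\gamma(u/2)/u$. As $\gamma\le1$, the integral is $O(1+I_j(t))$.
\end{proof}

\begin{lem}\label{lower}
For $3\le j\le m$ and $t\le1/2$, we have $I_j(t)\lesssim1+\Lambda_j(2t)$.
\end{lem}

\begin{proof}
Fix $\tau$ and put $g=g_{j+1}(\tau)$. Let $\underline\kappa(s)$ be the infimum of $\kappa_j$ over the states with $y_j=\tau$ and $\Phi\le s$. Take such a state $\y$, and consider the state $\y'=(z,y_2,\ldots,y_m)$ with $\Phi(\y')=u\ge2s$. Since $\partial_1\Phi\asymp1$, we have $cu\le z-y_2$, and also $z\le u$.

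As the second coordinate of $\y'$ rises from $y_2$ to $z$, Lemma \ref{upper} shows that $\Phi$ increases at rate $O(1/\gamma(u))$. Hence the level-$2$ steps from $\y'$ that keep $\Phi\le2u$ have labels filling an interval of length $\gtrsim u\gamma(u)$. After each such step, $Gh_j\ge\underline\kappa(2u)/(2u)^2$. Thus $D_j(\y')\ge\sigma_j(\y')+c\gamma(u)\underline\kappa(2u)/u$. With Lemma \ref{first}, this gives
\begin{equation}\label{delay}
\underline\kappa(s)\ge\tfrac12\log^+(cg/s)+c\int_{2s}^1\underline\kappa(2u)\gamma(u)\,\frac{du}u.
\end{equation}

Let $g'$ be a small constant multiple of $g$, chosen so that the first term is at least $2$ for $s\le2g'$. Put $\chi(s)=\exp\big(c'\int_s^{g'}\gamma(u)\,du/u\big)$ for $s\le g'$, and $\chi(s)=1$ for $s>g'$. If $c'\le1$, then $\chi(s)\le2\chi(2s)$, and so
\[\chi(s)\le2\chi(2s)\le2+4c'\int_{2s}^{g'}\chi(2u)\gamma(u)\,\frac{du}u,\]
where an integral over an empty range is zero. Choose $c'$ small. Comparison with \eqref{delay}, by downward induction over dyadic ranges of $s$, gives $\underline\kappa\ge\chi$ on $(0,2g']$.

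Apply this along the states $(2t,\ldots,2t,\tau,0,\ldots,0)$, with $\tau\in[t,2t]$ in position $j$. These have $\Phi\le g_j(2t)$. We may assume $2t\le r$, since the lemma is trivial for $t$ bounded away from $0$. We get
\[g_j(2t)\ge t\exp\Big(c'\int_{g_j(2t)}^{cg_{j+1}(t)}\gamma(u)\,\frac{du}u\Big),\]
which also holds when the range is empty. Since $\gamma\le1$, extending the range to $[t,g_{j+1}(t)]$ adds at most $\Lambda_j(2t)+O(1)$ to the integral.
\end{proof}

\subsection{The exponent}

Lemmas \ref{upper} and \ref{lower} form a closed system. Roughly, it says that $\Lambda_j\approx\Lambda_{j+1}/\Lambda_3$ with $\Lambda_{m+1}=\log(1/t)$, which suggests $\Lambda_j\approx\Lambda_3^{j-2}$. The next proof makes this precise for the one quantity we need.

\begin{prop}\label{expo}
For $k\ge4$, we have $\Lambda_m(t)\asymp(\log(1/t))^{(m-2)/(m-1)}$ as $t\to0$.
\end{prop}

\begin{proof}
Put $\lambda_j(\ell)=\Lambda_j(e^{-\ell})$ and $I(p,q)=\int_p^qd\ell/(1+\lambda_3(\ell))$. Then $\lambda_{m+1}(\ell)=\ell$ and $I_j(e^{-\ell})=I(\ell-\lambda_{j+1}(\ell),\ell)$. We prove two statements by induction on $j\ge3$, for all $\lambda\ge1$ and all intervals $[p,q]\subseteq[0,\infty)$.
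\begin{enumerate}
\item[(a)] If $j\le m$, $\lambda_j\le\lambda$ on $[p,q]$ and $q-p\ge2\lambda$, then $I(p,q)\gtrsim(q-p)\lambda^{-1/(j-2)}$.
\item[(b)] If $j\le m+1$ and $\lambda_j\ge\lambda$ on $[p,q]$, then $I(p,q)\lesssim(q-p+\lambda)\lambda^{-1/(j-2)}$.
\end{enumerate}
Both are immediate for $j=3$. In each inductive step, write $A=I(p,q)$.

To prove (a) for $j+1$, we may subdivide and assume $q-p=2\lambda$. We may also assume that $\lambda$ is large, because $\lambda_3\le\lambda_{j+1}$. By Lemma \ref{upper},
\[\lambda_j\le\mu:=C(1+A+\log\lambda)\qquad\text{on }[p+\lambda,q].\]
Either $2\mu>\lambda$, or (a) for $j$ gives $\mu\ge A\gtrsim\lambda\mu^{-1/(j-2)}$. In both cases $\mu\gtrsim\lambda^{(j-2)/(j-1)}$, so $A\gtrsim\lambda^{(j-2)/(j-1)}$, as required.

When $j=m$, the same argument applies with both intervals replaced by $[0,\lambda]$, because $I_m(e^{-\ell})=I(0,\ell)$. It gives $I(0,\lambda)\gtrsim\lambda^{(m-2)/(m-1)}$.

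To prove (b) for $j+1$, we may assume that $q-p\le\lambda$ and that $A$ is large. Choose $p'$ with $I(p,p')=A/2$. For $\ell\in[p',q]$, the interval $[\ell-\lambda_{j+1}(\ell),\ell]$ contains $[p,p']$. So Lemma \ref{lower} gives $\lambda_j\gtrsim A$ on $[p'-\log2,q-\log2]$. Since $A\le\lambda$, statement (b) for $j$ gives $A/2-1\lesssim\lambda A^{-1/(j-2)}$. Thus $A\lesssim\lambda^{(j-2)/(j-1)}$, as required.

Apply (b) with $j=m+1$ to the intervals $[2^i,2^{i+1}]$ and sum. Together with the lower bound above, this gives $I(0,\ell)\asymp\ell^{(m-2)/(m-1)}$. Lemmas \ref{upper} and \ref{lower} with $j=m$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
By complementation we may take $S=\{k\cdots21\}$. Lemma \ref{first} and Proposition \ref{equiv} give $\htt_n\to1$ and
\[\hf_n\sim\frac1{ng_m(t)}\sim\frac{e^{-\Lambda_m(t)}}r,\qquad\text{where }t=r(1-e^{-1/n}).\]
For $k\ge4$, apply Proposition \ref{expo}.

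For $k=3$, the starred integral in \eqref{der} is empty, so $D_2=G=e^J/\Phi$. Differentiating $g_2(t)=\Phi(t,t)$ and using $J\to0$ gives
\[g_2'(t)=1+\int_{g_2(t)}^1e^J\,\frac{du}u\sim\log\frac1{g_2(t)}.\]
As $g_2(t)\ge t$, this gives $g_2(t)\lesssim t\log(1/t)$, so $\log g_2(t)\sim\log t$. Hence $g_2(t)\sim t\log(1/t)$, and $\hf_n\sim1/(r\log n)$.
\end{proof}

\section{Future Work}\label{fut}

We have not determined the constant in the exponent of Theorem \ref{mono} for $k\ge4$. Treating our bounds as asymptotic equalities suggests the following value, for which we have no proof.

\begin{conj}
For $S=\{12\cdots k\}$ with $k\ge4$,
\[\log\frac{n!\,r^{-n}}{f_n}\sim\Big(\frac{k-2}{k-3}\log n\Big)^{\frac{k-3}{k-2}}.\]
\end{conj}

Our estimates for individual coefficients require $S$ to be anchored. For every nonempty uncovered set, however, \eqref{pole} and Theorem \ref{all}(i) give $T(x)\asymp\log(1/(r-x))$. This is an averaged form of Theorem \ref{anch}(i).

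\begin{quest}
Is $t_n=\Theta((n-1)!\,r^{-n})$ for every single pattern?
\end{quest}

The main obstacle is the lower bound on $M_w$ in Lemma \ref{two}, which we obtained from the renewal equation. Finally, Proposition \ref{equiv} reduces a sharper question to a statement about the children of a root with a small label.

\begin{quest}
Is $t_n\sim(n-1)!\,r^{-n}$ for every anchored set? Which subexponential factors occur for the corresponding forests, and in particular for the pattern $1324$?
\end{quest}

\end{document}
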